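\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Alip}{$(A_{\rm lip})$}
\newcommand{\Aquad}{$(A_{\rm quad})$}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\title{Fractional smoothness and $L_p$-variation of Lipschitz and quadratic BSDEs for all $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Geiss, S.~Geiss and Gobet characterized the $L_p$-variation of Lipschitz BSDEs by fractional smoothness for $2\le p<\infty$. We decide, for every $0<p<\infty$ and every smoothness $0<\theta\le1$, which of their equivalences hold. For Lipschitz generators they all persist, under weaker assumptions on the data, except that a condition on the Hessian becomes strictly stronger when $p\le1$ and $\theta=1$. For quadratic generators in dimension $d$, fractional smoothness characterizes the variation if and only if $p>d/(d+\theta)$.
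\end{abstract}

MSC2020: 60H10, 46E35, 35K58

\section*{Introduction}

How well the backward stochastic differential equation (BSDE)
\[ Y_t=\xi+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s \]
can be discretized in time depends on the increments of $Y$ and $Z$, see \cite{BT,Zh04}. If $\xi$ is an irregular function of the $d$-dimensional forward diffusion $X$, then $Z$ may explode at the dates at which $X$ is observed. The speed of this explosion was linked to fractional smoothness in \cite{GG} for stochastic integrals, and in \cite{GM} for BSDEs with $\xi=g(X_T)$ and $p=2$. For $\xi=g(X_{r_1},\dots,X_{r_L})$, C.~Geiss, S.~Geiss and Gobet \cite[Theorem 2.1]{GGG} proved that on each interval $[r,R]=[r_{l-1},r_l]$ the smoothness condition
\[ \|Y_R-\E(Y_R|\F_s)\|_p\le c\,(R-s)^{\theta/2} \]
is equivalent to five further conditions, and that it controls $\|Z_t-Z_s\|_p$. They assume that $2\le p<\infty$, that $g$ grows polynomially, that $f$ is $C^1$ with bounded derivatives, and that the coefficients of $X$ have H\"older continuous second derivatives. They single out $0<p<2$ as untreated.

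Later characterizations concern $p\ge2$ as well: see \cite{GT,GGo} for linear equations, and \cite{GS} for $p=2$ when $X$ is a L\'evy process. In \cite{GLL} the upper bounds are used with a merely Lipschitz generator and a locally H\"older continuous $g$. The decoupling method of \cite{GY} gives upper bounds for non-Markovian and quadratic BSDEs, again for $p\ge2$, and \cite{G26} contains a decoupling estimate for $Y$ with $p=1$ when $f$ does not depend on $z$. The propagation of singularities for quadratic generators is raised as a problem in \cite{LCM}, where a representation of the solution is obtained. Our results are the following.

\begin{itemize}
\item For Lipschitz generators we prove the theorem of \cite{GGG} for all $0<p<\infty$. There is one exception: for $p\le1$ and $\theta=1$ the Hessian condition (C5) is strictly stronger than the other conditions.
\item Polynomial growth is replaced by $\xi\in L_q$ with $q\ge p$ and $q>1$, and $q=1$ is not admissible. The generator and the coefficients of $X$ need only be Lipschitz in space. Outside $(r,R)$ the terminal condition may depend on the whole path.
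\item For quadratic generators and bounded $\xi$, the conditions on the variation are equivalent to each other for all $p$. They are equivalent to fractional smoothness if $p>d/(d+\theta)$. For $p\le d/(d+\theta)$ both implications fail.
\item We answer negatively the question in \cite[Section 2.2]{GGG} whether smoothness for the zero generator implies smoothness for every Lipschitz generator.
\end{itemize}

The proofs in \cite{GGG} interchange $L_2$- and $L_p$-norms and use Malliavin weights. The first step needs $p\ge2$ and the second needs $p>1$. We replace both by a maximal estimate for the first two derivatives of the solution of the associated PDE along the path of $X$ (Proposition \ref{prop:max}). As in the theory of Hardy spaces \cite{FSt}, small exponents are reached through a sub-mean value inequality. To integrate this inequality against the law of $X$ we need a doubling property of the transition density. We derive it from the Gaussian bounds alone, through a version of Hamilton's estimate \cite{Ha}. The threshold for quadratic generators reads $\theta>d(1/p-1)$, a condition familiar from Besov spaces with $p<1$ \cite{Tr}.

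\medskip
{\bf Organization of the paper.} Section \ref{sec:setting} fixes the setting, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves them. The lemmas on transition densities and the PDE representation of the solution are proved in the appendices.

\medskip
{\bf Some notation.} We put $\bar p:=\min\{p,1\}$, so that $\|\cdot\|_p^{\bar p}$ is subadditive. The symbols $\E_t$ and $\P_t$ denote conditioning on $\F_t$, and $\gamma_t$ is the density of $N(0,tI_d)$. Closed balls are denoted by $B(x,\rho)$, and
\[ Q_\rho(t,x):=[t,t+\rho^2]\times B(x,\rho),\qquad [w]_{p,Q}:=\Big(\frac1{|Q|}\int_Q|w|^p\Big)^{1/p}. \]
The positive deterministic constants $c,C$ may change from line to line. They may depend on the data and on the exponents, but not on running time, space or scale variables. BDG refers to the Burkholder--Davis--Gundy inequalities, which hold for continuous local martingales and all $0<p<\infty$.

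\section{Setting and basic concepts}\label{sec:setting}

\subsection{The forward and the backward equation}

Let $(\F_t)_{t\in[0,T]}$ be the augmented filtration of a $d$-dimensional Brownian motion $W$. We fix $0\le r<R\le T$, an exponent $0<p<\infty$ and a constant $K\ge1$.

\paragraph{The forward equation.} Let $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ with $X_0=x_0\in\R^d$, and let $X^{t,x}$ be the solution started in $x$ at time $t$. We always assume:
\begin{itemize}
\item[$(A_{b,\sigma})$] The Borel functions $b,\sigma$ satisfy $|b|+|\sigma|\le K$, $A:=\sigma\sigma^*\ge K^{-1}I_d$, and
\[ |b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(s,x')|\le K(|x-x'|+|t-s|^{1/2}). \]
\end{itemize}
Put $\cL:=\partial_t+\frac12\langle A,D^2\rangle+\langle b,\nabla\rangle$ and $m:=d+3$. The space $W^{1,2}_m$ consists of the functions that belong to $L_m$ together with one time derivative and two space derivatives. We use three classical facts.
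\begin{itemize}
\item[(F1)] \cite{Ar,MPZ} The process $X$ has a continuous transition density $\Gamma$, which satisfies the Chapman--Kolmogorov equation and, for some $\kappa\ge1$,
\[ \kappa^{-1}\gamma_{(s-t)/\kappa}(y-x)\le\Gamma(t,x;s,y)\le\kappa\,\gamma_{\kappa(s-t)}(y-x). \]
\item[(F2)] (Local maximum principle, interior $L_m$-estimate and Sobolev embedding, \cite[Chapter VII]{Li}, \cite[Chapters II and IV]{LSU}.) Let $Q_\rho=Q_\rho(t,x)\subseteq[0,T]\times\R^d$, and let $w\in W^{1,2}_m(Q_\rho)$ satisfy $|\cL w|\le\Lambda(\rho^{-2}|w|+\rho^{-1}|\nabla w|)+H$ a.e. Then $w$ and $\nabla w$ are continuous, and for every $\nu>0$, with $C=C(d,K,T,\Lambda,\nu)$,
\[ \sup_{Q_{\rho/2}}(|w|+\rho|\nabla w|)+\rho^2\big[|\partial_tw|+|D^2w|\big]_{m,Q_{\rho/2}}\le C\big([w]_{\nu,Q_\rho}+\rho^2[H]_{m,Q_\rho}\big). \]
\item[(F3)] \cite[Section 2.10]{Kr} It\^o's formula holds for $w(t,X_t)$ if $w$ is locally in $W^{1,2}_m$.
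\end{itemize}

\paragraph{The backward equation.} The generator $f:[0,T]\times\R^d\times\R\times\R^d\to\R$ is a Borel function. We always assume:
\begin{itemize}
\item[$(A_\xi)$] $\xi$ is a.s.\ equal to a measurable function of $(X_t)_{t\in[0,r]\cup[R,T]}$.
\end{itemize}
In addition, one of the following two conditions is in force.
\begin{itemize}
\item[\Alip] $|f(t,0,0,0)|\le K$, the function $f$ is $K$-Lipschitz in $(x,y,z)$, and $\xi\in L_q$ for some $q\in(1,\infty)$ with $q\ge p$.
\item[\Aquad] $|f(t,x,0,0)|\le K$, $\xi$ is bounded and, with $\ell:=1+|z|+|z'|$,
\[ |f(t,x,y,z)-f(t,x',y',z')|\le K\big(\ell^2|x-x'|+|y-y'|+\ell|z-z'|\big). \]
\end{itemize}
The assumptions of \cite{GGG} imply $(A_{b,\sigma})$, $(A_\xi)$ and \Alip\ for every $p$, with $[r,R]=[r_{l-1},r_l]$. The solution $(Y,Z)$ is provided by the following two results.
\begin{itemize}
\item[(F4)] \cite[Proposition 3.2, Theorem 4.2]{BDHPS} Let $1<q<\infty$, let $f$ be Lipschitz in $(y,z)$, and let $\xi$ and $\int_0^T|f(s,X_s,0,0)|ds$ belong to $L_q$. Then there is a unique solution with $\sup_t|Y_t|+(\int_0^T|Z_s|^2ds)^{1/2}\in L_q$. Its distance, in this norm, to such a solution $(Y',Z')$ for data $(\xi',f')$ is at most
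\[ C\|\xi-\xi'\|_q+C\Big\|\int_0^T|f-f'|(s,X_s,Y'_s,Z'_s)\,ds\Big\|_q. \]
\item[(F5)] \cite{Ko,BE}, \cite[Chapter 7]{Zh17} Under \Aquad\ there is a unique solution with bounded $Y$. Let $f^n(t,x,y,z):=f(t,x,y,\pi_nz)$, where $\pi_n$ is the projection onto $B(0,n)$. The solutions $(Y^n,Z^n)$ for $(\xi,f^n)$ have uniformly bounded $Y^n$, and $\E\sup_t|Y^n_t-Y_t|^2+\E\int_0^T|Z^n_s-Z_s|^2ds\to0$.
\end{itemize}
Both results also hold on subintervals of $[0,T]$. The next proposition is proved in Appendix \ref{app:rep}. Here $\eta:=(X_t)_{t\le r}$, and we suppress the argument $\eta$ of $h$ and $u$ after their introduction.

\begin{proposition}\label{prop:rep}
One has $Y_R=h(\eta;X_R)$ for a Borel function $h$. There are $\lambda\in(0,\frac12]$ and a measurable function $u(\eta;t,x)$ such that a.s.\ the following holds on
\[ U:=\big((r,R)\times\R^d\big)\cup\{(r,x):|x-X_r|<\lambda\sqrt{R-r}\}. \]
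\begin{enumerate}[{\rm(i)}]
\item $u$ and $\nabla u$ are locally in $W^{1,2}_m$, and $\cL u=-f(t,x,u,\nabla u\,\sigma)$ a.e. On $[r,R)$ one has $Y_t=u(t,X_t)$, and $(\nabla u\,\sigma)(t,X_t)$ is a version of $Z$.
\item Almost everywhere,
\begin{equation}\label{eq:pde}
|\cL u|\le C\Big(1+|x|+|u|+\frac{|\nabla u|}{\sqrt{R-t}}\Big),\qquad
|\cL\nabla u|\le C\Big(1+\frac{|\nabla u|+|D^2u|}{\sqrt{R-t}}\Big).
\end{equation}
If $f=0$, then $|\cL\nabla u|\le C(|\nabla u|+|D^2u|)$.
\item Under \Alip\ there is a $q_1\in(1,q)$ such that, for $t\in(r,R)$, $x\in\R^d$ and $a\in\R$,
\[ \sup_{Q_{\lambda\sqrt{R-t}}(t,x)}|u-a|\le C\|h(X_R^{t,x})-a\|_{q_1}+C(R-t)(1+|x|+|a|). \]
\item Under \Aquad\ one has $|u|+\sqrt{R-t}\,|\nabla u|\le C$.
\end{enumerate}
\end{proposition}

We always use this continuous version of $Z$ on $[r,R)$. The martingale $\widehat Y_t:=\E_tY_R$ solves the BSDE with data $(Y_R,0)$, which satisfy our assumptions as well. The function $u$ for these data is $F(t,x):=\E h(X_R^{t,x})$.

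\subsection{Time-nets, splines and entropy numbers}

We take over the notions of \cite{GGG}, now for $0<p<\infty$. For $0<\theta\le1$ let
\[ s_i^{n,\theta}:=R-(R-r)(1-i/n)^{1/\theta},\qquad i=0,\dots,n. \]
The integral of $(R-v)^{\theta-1}$ between consecutive knots equals $(R-r)^\theta/(\theta n)$. A \emph{spline} is a process that is affine in time between consecutive knots. It is \emph{adapted} if its value at each knot $s$ is $\F_s$-measurable. The \emph{entropy number} $e_n(E|L_p)$ is the infimum of all $\eps>0$ such that $E$ can be covered by $n$ balls of radius $\eps$ in $L_p$.

\section{Fractional smoothness and BSDEs for all exponents}\label{sec:results}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and $0<\theta\le1$. Assume $(A_{b,\sigma})$, $(A_\xi)$, and either \Alip\ or \Aquad. Consider the following conditions, each of which asserts the existence of a constant $C$.
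\begin{enumerate}[{\rm(C1)}]
\item $\|Z_t-Z_s\|_p\le C\big(\int_s^t(R-v)^{\theta-2}dv\big)^{1/2}$ for $r\le s<t<R$.
\item $\|Z_t\|_p\le C(R-t)^{(\theta-1)/2}$ for $r\le t<R$.
\item $\|Y_t-Y_s\|_p\le C\big(\int_s^t(R-v)^{\theta-1}dv\big)^{1/2}$ for $r\le s<t\le R$.
\item $\|Y_R-\E_sY_R\|_p\le C(R-s)^{\theta/2}$ for $r\le s<R$.
\item $\big\|\big(\int_r^t|D^2F(s,X_s)|^2ds\big)^{1/2}\big\|_p\le C(R-t)^{(\theta-1)/2}$ for $r\le t<R$.
\item For every $n\ge1$ there is an adapted spline $S^n$ with knots $(s_i^{n,\theta})_{i=0}^n$ such that $\sqrt n\sup_{t\in[r,R]}\|Y_t-S^n_t\|_p\le C$.
\item $\sup_{n\ge1}\sqrt n\,e_n\big((Y_s)_{s\in[t,R]}|L_p\big)\le C(R-t)^{\theta/2}$ for $r\le t<R$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[{\rm(i)}]
\item ${\rm(C2)}\Leftrightarrow{\rm(C3)}\Leftrightarrow{\rm(C6)}\Leftrightarrow{\rm(C7)}\Rightarrow{\rm(C1)}$. If $\theta<1$, then also ${\rm(C1)}\Rightarrow{\rm(C2)}$.
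\item ${\rm(C3)}\Leftrightarrow{\rm(C4)}$ under \Alip, and also under \Aquad\ if $p>d/(d+\theta)$.
\item ${\rm(C5)}\Rightarrow{\rm(C4)}$. If $\theta<1$ or $p>1$, then also ${\rm(C4)}\Rightarrow{\rm(C5)}$.
\end{enumerate}
\end{theorem}

The proof shows that the spline in (C6) can be chosen to interpolate $Y$ at the knots, and that (C6) does not change if non-adapted splines are allowed.

Now let $\xi=g(X_{r_1},\dots,X_{r_L})$ with $0=r_0<\dots<r_L=T$, and let $\Theta=(\theta_1,\dots,\theta_L)\in(0,1]^L$. As in \cite{GGG} we write $(\xi,f)\in B^\Theta_{p,\infty}(X)$ if (C4) holds on each $[r_{l-1},r_l]$ with $\theta=\theta_l$. The following consequence extends \cite[Corollary 2.4]{GGG}.

\begin{cor}\label{cor:nets}
Let $(\xi,f)\in B^\Theta_{p,\infty}(X)$. Assume \Alip, or \Aquad\ and $p>d/(d+\min_l\theta_l)$. Let $0<\theta_l'<\theta_l$, and let $(s_i)_{i=0}^{nL}$ be the union of the nets $(s_i^{n,\theta'_l})_i$ of the intervals $[r_{l-1},r_l]$. Then
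\[ \max_i\sup_{t\in[s_{i-1},s_i]}\|Y_t-Y_{s_{i-1}}\|_p+\Big(\sum_i\int_{s_{i-1}}^{s_i}\|Z_t-Z_{s_{i-1}}\|_p^2\,dt\Big)^{1/2}\le\frac C{\sqrt n}. \]
\end{cor}

\begin{proof}
The first term is bounded by (C3) with $\theta_l'$ in place of $\theta_l$. For $v\in[s_{i-1},s_i]\subseteq[r_{l-1},r_l]$ one has $s_i-v\le Cn^{-1}(r_l-v)^{1-\theta_l'}$. By (C1) and Fubini's theorem, the interval $[r_{l-1},r_l]$ therefore contributes at most $Cn^{-1}\int_{r_{l-1}}^{r_l}(r_l-v)^{\theta_l-\theta_l'-1}dv$ to the sum.
\end{proof}

\subsection{Sharpness}

None of the restrictions on $(p,\theta)$ in Theorem \ref{thm:main} can be relaxed, and $q=1$ cannot be allowed in \Alip.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $X=W$, $[r,R]=[0,T]=[0,1]$ and $\xi=g(W_1)$.
\begin{enumerate}[{\rm(a)}]
\item For $f=0$, $\theta=1$ and $0<p<\infty$ there is a bounded $g$ with {\rm(C1)} but not {\rm(C2)}.
\item For $f=0$, $\theta=1$ and $0<p\le1$ there is a bounded $g$ with {\rm(C4)} but not {\rm(C5)}.
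\item For $f=\frac12|z|^2$, $0<\theta\le1$ and $0<p\le d/(d+\theta)$ there is a bounded $g$ with {\rm(C4)} but not {\rm(C3)}, and a bounded $g$ with {\rm(C3)} but not {\rm(C4)}.
\item For $f=0$, $p=1$ and $0<\theta<1$ there is a $g$ with $\xi\in L_1$ and {\rm(C4)}, such that $\|Z_t\|_1=\infty$ for all $t\in(0,1)$.
\end{enumerate}
\end{theorem}

For $p=2$, part (a) corresponds to \cite[Remark 2.2]{GGG}. The exponent $p=\infty$ has to be excluded too, since $Y=W$ then satisfies (C2) but not (C3). Finally, for $L>1$ the smoothness of a BSDE does depend on its generator.

\begin{proposition}\label{prop:gen}
Let $d=1$, $X=W$, $T=L=2$, $r_1=1$ and $f(t,x,y,z)=z$. There is a bounded continuous $g$ such that, for every $0<p<\infty$, the variable $\xi=g(W_1,W_2)$ satisfies $(\xi,0)\in B^{(1,1)}_{p,\infty}(W)$, while $(\xi,f)\notin B^\Theta_{p,\infty}(W)$ for all $\Theta\in(0,1]^2$.
\end{proposition}

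\section{Proofs of the main results}\label{sec:proofs}

\subsection{A maximal estimate}\label{sec:max}

For $k\ge0$ put $\rho_k:=2^{-k}\sqrt{R-r}$, $t_k:=R-\rho_k^2$, $I_k:=[t_k,t_{k+1}]$, and
\[ G_k:=\rho_k|\nabla u|+\rho_k^2|D^2u|,\qquad N_k:=\sup_{t\in I_k}G_k(t,X_t),\qquad \omega_k:=\sup_{s\in[t_k,R]}\|Y_R-Y_s\|_p. \]
Our aim is to bound $\|N_k\|_p$ by $\omega_{k-1}$. We start with a local estimate. If $r<t<R$, $\rho^2\le(R-t)/2$ and $a\in\R$, then
\begin{equation}\label{eq:local}
\rho|\nabla u(t,x)|+\rho^2|D^2u(t,x)|\le CE,\qquad E:=[u-a]_{p,Q_\rho(t,x)}+\rho^2(1+|x|+|a|).
\end{equation}
Indeed, by \eqref{eq:pde} we can apply (F2) to $w=u-a$ with $H=C(1+|x|+|a|)$. This gives $\rho\sup_{Q_{\rho/2}}|\nabla u|+\rho^2[D^2u]_{m,Q_{\rho/2}}\le CE$. Hence $[\cL\nabla u]_{m,Q_{\rho/2}}\le C\rho^{-3}E$ by \eqref{eq:pde}. Applying (F2) to the components of $\nabla u$ on $Q_{\rho/2}$ proves \eqref{eq:local}.

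Let $\cD_k$ be a partition of $\R^d$ into half-open cubes of diameter $\rho_k$. For $k\ge1$ and $\Delta\in\cD_k$, the variable $G_k(\Delta):=\sup_{I_k\times\overline\Delta}G_k$ is $\F_r$-measurable. For $s\in[r,t_{k+1}]$ let $V_k^s(\Delta)$ be the event that $X_t\in\overline\Delta$ for some $t\in I_k$ with $t\ge s$. The first such time precedes $t_{k+2}$ by an amount between $\frac3{16}\rho_k^2$ and $\rho_k^2$. So the strong Markov property and the lower bound in (F1) give
\begin{equation}\label{eq:visit}
\P_s(V_k^s(\Delta))\le C\,\P_s(X_{t_{k+2}}\in\Delta).
\end{equation}

\begin{lemma}\label{lem:cubes}
For $k\ge2$ one has $\E\sum_{\Delta\in\cD_k}G_k(\Delta)^p\,\P_r(X_{t_{k-1}}\in\Delta)\le C(\omega_{k-1}+\rho_k^2)^p$.
\end{lemma}

\begin{proof}
Let $w\in\Delta$ and $(t,x)\in I_k\times\overline\Delta$. Then $Q_{\rho_k/4}(t,x)\subseteq[t_k,t_{k+2}]\times B(w,2\rho_k)$, and $\Gamma(t_{k-1},w;\cdot,\cdot)\ge c\rho_k^{-d}$ on the latter set. Inequality \eqref{eq:local} with $a=u(t_{k-1},w)$ yields
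\[ G_k(\Delta)^p\le\frac C{\rho_k^2}\int_{t_k}^{t_{k+2}}\!\!\int_{\R^d}|u(s,y)-a|^p\,\Gamma(t_{k-1},w;s,y)\,dy\,ds+C\rho_k^{2p}(1+|w|+|a|)^p. \]
We insert $w=X_{t_{k-1}}$ and the cube containing it, and take expectations. The inner integral turns into $\|Y_s-Y_{t_{k-1}}\|_p^p\le C\omega_{k-1}^p$.
\end{proof}

This lemma weights a cube by the law of $X_{t_{k-1}}$, whereas \eqref{eq:visit} involves the later time $t_{k+2}$. The two laws can be compared away from the tails. Let $\mu_s:=\Gamma(r,X_r;s,\cdot)$, let $\delta\in(0,1)$ be the constant of Lemma \ref{lem:hamilton}, and put
\[ B_k:=B(X_r,\delta^{-k/2}+\sqrt T),\qquad\Omega_k:=\Big\{\sup_{t\in[r,R]}|X_t-X_r|<\delta^{-k/2}\Big\}. \]
Since $\sup_t|X_t|$ has all moments, $\P(\Omega_k^c)\le C_N\rho_k^N$ for every $N$. On $\Omega_k$, all cubes from $\cD_j$, $j\ge k$, that the path enters during $[r,R]$ lie in $B_k$. Lemma \ref{lem:harnack}(ii) states that
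\begin{equation}\label{eq:doubling}
\mu_s(y)\le Ce^{C|y-z|/\rho_k}\mu_t(z)\qquad\text{for }k\ge2,\quad s,t\in[t_{k-1},R],\quad y,z\in B_k.
\end{equation}

\begin{proposition}\label{prop:max}
One has $\|N_0\|_p<\infty$, and $\|N_k\|_p\le C(\omega_{k-1}+\rho_k^2)$ for $k\ge1$.
\end{proposition}

\begin{proof}
(a) Assume \Alip. For $t\in I_k$ with $t>r$ we use \eqref{eq:local} with $\rho=\lambda\sqrt{R-t}$ and $a=Y_{t_k}$. Together with Proposition \ref{prop:rep}(iii) this gives, a.s.,
\[ G_k(t,X_t)\le C\big(\E_t|Y_R-Y_{t_k}|^{q_1}\big)^{1/q_1}+C\rho_k^2(1+|X_t|+|Y_{t_k}|). \]
The left-hand side is continuous in $t$. So Doob's inequality in $L_{q/q_1}$ shows that $\|N_k\|_q\le C\|Y_R-Y_{t_k}\|_q+C\rho_k^2$. This settles the case $p=q$, and it implies
\begin{equation}\label{eq:qbound}
\sup_k\|N_k\|_q<\infty.
\end{equation}
Under \Aquad\ we fix any $q>p$. Then \eqref{eq:qbound} follows from \eqref{eq:local} with $a=0$, because $u$ is bounded. It remains to treat $p<q$ and $k\ge2$.

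(b) On $\Omega_k$ we have $N_k^p\le\sum G_k(\Delta)^p1_{V_k^r(\Delta)}$, where the sum runs over $\Delta\in\cD_k$ with $\Delta\subseteq B_k$. For these cubes, \eqref{eq:visit} and \eqref{eq:doubling} give $\P_r(V^r_k(\Delta))\le C\,\P_r(X_{t_{k-1}}\in\Delta)$. Hence $\E(N_k^p1_{\Omega_k})\le C(\omega_{k-1}+\rho_k^2)^p$ by Lemma \ref{lem:cubes}. By H\"older's inequality and \eqref{eq:qbound}, the complement contributes at most $\|N_k\|_q^p\,\P(\Omega_k^c)^{1-p/q}\le C\rho_k^{2p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use two auxiliary conditions:
\[ {\rm(S)}\quad\|Y_R-Y_s\|_p\le C(R-s)^{\theta/2}\ \text{ for }s\in[r,R],\qquad\quad{\rm(N)}\quad\|N_k\|_p\le C\rho_k^\theta\ \text{ for }k\ge0. \]
Condition (S) means that $\omega_k\le C\rho_k^\theta$, and (C4) is condition (S) for $\widehat Y$. By \eqref{eq:pde} and ellipticity, the generator is bounded by $C(1+|X_v|+|Y_v|+|Z_v|/\rho_k)$ for a.e.\ $v\in I_k$. So the Cauchy--Schwarz and BDG inequalities give
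\begin{equation}\label{eq:incr}
\|Y_t-Y_s\|_p\le C\Big\|\Big(\int_s^t|Z_v|^2dv\Big)^{1/2}\Big\|_p+C(t-s)\qquad\text{for }s<t\text{ in }I_k.
\end{equation}
With $\zeta_j:=\|(\int_{I_j}|Z_v|^2dv)^{1/2}\|_p$, the continuity of $Y$ then implies
\begin{equation}\label{eq:sum}
\omega_k^{\bar p}\le C\sum_{j\ge k}(\zeta_j+\rho_j^2)^{\bar p}.
\end{equation}

\step{${\rm(S)}\Rightarrow{\rm(N)}\Rightarrow{\rm(C2)}$} The first implication is Proposition \ref{prop:max}. The second follows from $\sup_{I_k}|Z|\le CN_k/\rho_k$.

\step{${\rm(C2)}\Rightarrow{\rm(S)}$} If $p\ge2$, then $\zeta_j\le C\rho_j^\theta$ by Minkowski's inequality, and \eqref{eq:sum} gives (S). Let $p<2$. From $\int_{I_j}|Z|^2\le\sup_{I_j}|Z|^{2-p}\int_{I_j}|Z|^p$, H\"older's inequality and (C2) we get
\[ \zeta_j\le\Big\|\sup_{I_j}|Z|\Big\|_p^{1-p/2}\Big(\int_{I_j}\E|Z_v|^pdv\Big)^{1/2}\le C\|N_j\|_p^{1-p/2}\rho_j^{\theta p/2}. \]
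For $\beta\in[0,\theta]$ let $\Sigma(\beta):=1+\sup_k2^{k\beta}\omega_k$ and $\beta':=(1-\frac p2)\beta+\frac p2\theta$. Proposition \ref{prop:max} gives $\|N_j\|_p\le C\Sigma(\beta)2^{-j\beta}$, so that $\zeta_j+\rho_j^2\le C\Sigma(\beta)^{1-p/2}2^{-j\beta'}$. Since $\beta'\ge\theta p/2$, inequality \eqref{eq:sum} yields
\[ \Sigma(\beta')\le C_0\,\Sigma(\beta)^{1-p/2} \]
with $C_0$ independent of $\beta$. We iterate, starting from $\Sigma(0)<\infty$. The exponents increase to $\theta$, while $\Sigma$ stays below $\max\{\Sigma(0),C_0^{2/p}\}$. Hence $\Sigma(\theta)<\infty$, which is (S).

\step{${\rm(S)}\Leftrightarrow{\rm(C3)}$} Taking $t=R$ in (C3) gives (S). Conversely, (N) and \eqref{eq:incr} give $\|Y_t-Y_s\|_p\le C\sqrt{t-s}\,\rho_k^{\theta-1}$ for $s<t$ in $I_k$, and hence for $s<t$ in $I_k\cup I_{k+1}$. This is (C3) for such $s,t$. If $s\in I_k$ and $t\ge t_{k+2}$, then $\|Y_t-Y_s\|_p^2\le C\rho_k^{2\theta}\le C\int_{I_{k+1}}(R-v)^{\theta-1}dv$ by (S).

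\step{${\rm(N)}\Rightarrow{\rm(C1)}$} Let $s<t$ be in $I_k$. It\^o's formula for $\nabla u$, \eqref{eq:pde} and BDG give
\begin{align*}
\|\nabla u(t,X_t)-\nabla u(s,X_s)\|_p&\le C(t-s)\big(1+\rho_k^{-3}\|N_k\|_p\big)+C\sqrt{t-s}\,\rho_k^{-2}\|N_k\|_p\\
&\le C\sqrt{t-s}\,\rho_k^{\theta-2}.
\end{align*}
Moreover, $\E_s|\sigma(t,X_t)-\sigma(s,X_s)|^p\le C(t-s)^{p/2}$ and $\|\nabla u(s,X_s)\|_p\le C\rho_k^{\theta-1}$. Thus $\|Z_t-Z_s\|_p\le C\sqrt{t-s}\,\rho_k^{\theta-2}$, which gives (C1) for $s,t$ in equal or adjacent intervals. If $t\in I_j$ and $s\le t_{j-1}$, then (C2) gives $\|Z_t-Z_s\|_p^2\le C\rho_j^{2\theta-2}\le C\int_{I_{j-1}}(R-v)^{\theta-2}dv$.

\step{${\rm(C1)}\Rightarrow{\rm(C2)}$ for $\theta<1$} Take $s=r$ and use $\|Z_r\|_p\le C\|N_0\|_p<\infty$.

\step{${\rm(C3)}\Rightarrow{\rm(C6)}$ and ${\rm(C3)}\Rightarrow{\rm(C7)}\Rightarrow{\rm(S)}$} We argue as in \cite{GGG}. Divide $[t,R]$ into $n$ intervals on each of which $(R-v)^{\theta-1}$ has the same integral. By (C3), the $L_p$-diameter of $Y$ on each of them is at most $C(R-t)^{\theta/2}/\sqrt n$. This proves (C7). For $t=r$ it also proves (C6), with the interpolating spline. The case $n=1$ of (C7) gives (S).

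\step{${\rm(C6)}\Rightarrow{\rm(S)}$} We use the argument behind Marchaud's inequality \cite[Chapter 2]{DL}. Put $y(\eps):=Y_R-Y_{R-\eps}$. For $2\eps\le R-r$ let $n$ be maximal with $2\eps\le(R-r)n^{-1/\theta}$. Then $S^n$ is affine on $[R-2\eps,R]$, so that
\[ \|2y(\eps)-y(2\eps)\|_p=\|Y_R-2Y_{R-\eps}+Y_{R-2\eps}\|_p\le Cn^{-1/2}\le C\eps^{\theta/2}. \]
Given $0<\eps\le R-r$, let $J$ be maximal with $2^J\eps\le R-r$. Then
\[ y(\eps)=2^{-J}y(2^J\eps)+\sum_{j=0}^{J-1}2^{-j-1}\big(2y(2^j\eps)-y(2^{j+1}\eps)\big). \]
Hence $\|y(\eps)\|_p^{\bar p}\le C\eps^{\bar p}+C\sum_{j\ge0}(2^{-j(1-\theta/2)}\eps^{\theta/2})^{\bar p}\le C\eps^{\theta\bar p/2}$.

\medskip
This proves (i). We may now apply all these implications to $\widehat Y$ as well. Let $\widehat N_k$ be defined like $N_k$ with $F$ in place of $u$. By It\^o's formula, $P_t:=\nabla F(t,X_t)$ satisfies
\begin{equation}\label{eq:ito}
P_t=P_r+\int_r^t\cL\nabla F(s,X_s)\,ds+M_t,\qquad M_t:=\int_r^t(D^2F\,\sigma)(s,X_s)\,dW_s,
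\end{equation}
where $|\cL\nabla F|\le C(|\nabla F|+|D^2F|)$.

\step{${\rm(C5)}\Rightarrow{\rm(C4)}$} Gronwall's lemma, applied pathwise to \eqref{eq:ito}, gives
\[ |P_t|\le C\Big(|P_r|+\Big(\int_r^t|D^2F(s,X_s)|^2ds\Big)^{1/2}+\sup_{s\in[r,t]}|M_s|\Big). \]
Since $P_r\in L_p$, BDG and (C5) imply (C2) for $\widehat Y$. Hence $\widehat Y$ satisfies (S).

\step{${\rm(C4)}\Rightarrow{\rm(C5)}$ for $\theta<1$ or $p>1$} We know that $\|\widehat N_j\|_p\le C\rho_j^\theta$. For $t\in I_k$ one has $(\int_r^t|D^2F(s,X_s)|^2ds)^{1/2}\le\sum_{j\le k}\widehat N_j/\rho_j$. If $\theta<1$, the right-hand side has $L_p$-norm at most $C\rho_k^{\theta-1}$. Now let $\theta=1$ and $p>1$. The same inequality shows that $M$ is a martingale on $[r,R)$. In \eqref{eq:ito} the process $P$ is bounded in $L_p$, and the drift is at most $C\sum_j\widehat N_j\in L_p$. So $M$ is bounded in $L_p$. Doob's inequality, BDG and ellipticity give (C5). This proves (iii).

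\step{${\rm(S)}\Leftrightarrow{\rm(C4)}$ under \Alip} By (F4) and the Cauchy--Schwarz inequality,
\[ \|Y_s-\widehat Y_s\|_p\le\Big\|\int_s^R|f(v,X_v,Y_v,Z_v)|\,dv\Big\|_q\le C\sqrt{R-s}. \]
As $\theta\le1$, condition (S) holds for $Y$ if and only if it holds for $\widehat Y$.

\step{${\rm(S)}\Leftrightarrow{\rm(C4)}$ under \Aquad\ for $p>d/(d+\theta)$} Here we need a lemma.

\begin{lemma}\label{lem:cond}
Assume \Aquad, {\rm(S)} and $p>d/(d+\theta)$. Then $\big\|\E_s|Y_R-Y_s|\big\|_p\le C(R-s)^{\theta/2}$ for $s\in[r,R)$.
\end{lemma}

\begin{proof}
For $p\ge1$ this is Jensen's inequality, so let $p<1$. Since $Y$ is bounded, we may assume that $s\in I_k$ with $k\ge2$. Put $\tau:=R\wedge\inf\{t\ge s:|X_t-X_r|\ge\delta^{-k/2}\}$. Then
\[ \big\|\E_s|Y_R-Y_\tau|\big\|_p\le\E|Y_R-Y_\tau|\le C\,\P(\Omega_k^c)\le C\rho_k. \]
By Proposition \ref{prop:rep}(iv), the generator is bounded by $C(1+|Z_v|/\rho_j)$ on $I_j$. The conditional BDG inequality therefore gives $\E_s|Y_\tau-Y_s|\le C\rho_k^2+C\sum_{j\ge k}T_j$ with
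\[ T_j:=\E_s\Big(\int_{I_j\cap[s,\tau]}|Z_v|^2dv\Big)^{1/2}\le C\,1_{\{X_s\in B_k\}}\sum_{\Delta\in\cD_j,\ \Delta\subseteq B_k}G_j(\Delta)\,\P_s(V_j^s(\Delta)). \]
Let $z_\Delta$ be the centre of $\Delta$. Since $\frac3{16}\rho_k^2\le t_{j+2}-s\le\rho_k^2$, inequality \eqref{eq:visit} and (F1) imply
\[ \P_s(V_j^s(\Delta))\le C(\rho_j/\rho_k)^de^{-c|X_s-z_\Delta|^2/\rho_k^2}. \]
For $\Delta\subseteq B_k$ we get from \eqref{eq:doubling} that
\[ \int_{B_k}e^{-cp|w-z_\Delta|^2/\rho_k^2}\mu_s(w)\,dw\le C\rho_k^d\inf_\Delta\mu_{t_{j-1}}\le C(\rho_k/\rho_j)^d\,\P_r(X_{t_{j-1}}\in\Delta). \]
The subadditivity of $x\mapsto x^p$, Lemma \ref{lem:cubes} and (S) now yield
\[ \E T_j^p\le C(\rho_j/\rho_k)^{dp-d}\rho_j^{\theta p}=C\rho_k^{\theta p}\,2^{-(j-k)(p(d+\theta)-d)}. \]
The sum over $j\ge k$ converges because $p(d+\theta)>d$.
\end{proof}

The generator is bounded by $C(1+|Z|^2)$. So for large $\alpha$ the drifts of $e^{\pm\alpha Y}$ are bounded below, and $e^{\pm\alpha Y_s}\le\E_se^{\pm\alpha Y_R}+C(R-s)$. We subtract $e^{\pm\alpha\widehat Y_s}$ and use that $Y$ and $\widehat Y$ are bounded. This gives the first of the inequalities
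\[ |Y_s-\widehat Y_s|\le C\,\E_s|\widehat Y_R-\widehat Y_s|+C(R-s),\qquad|Y_s-\widehat Y_s|\le\E_s|Y_R-Y_s|, \]
and the second is Jensen's inequality. If one of $Y$ and $\widehat Y$ satisfies (S), then Lemma \ref{lem:cond}, applied to that process, shows that $\|Y_s-\widehat Y_s\|_p\le C(R-s)^{\theta/2}$. So the other one satisfies (S) as well. This proves (ii).\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:sharp}}

In (a), (b) and (d) we may take $d=1$. Then $Z_t=\partial_xF(t,W_t)$ and $dZ_t=\partial_x^2F(t,W_t)dW_t$.

\medskip
(a) Let $g(x):=\sum_{k\ge1}2^{-k}\sin(2^kx)$, so that $Z_t=\sum_ke^{-4^k(1-t)/2}\cos(2^kW_t)$. Since $|\partial_x^2F|\le C(1-t)^{-1/2}$, BDG gives (C1) for every $p$. In particular $\|Z_t\|_4^2\le C\log\frac1{1-t}$ for $t\ge\frac12$. For these $t$ the density of $W_t$ is bounded below on $[0,2\pi]$, so Parseval's identity gives $\|Z_t\|_2^2\ge c\log\frac1{1-t}$. By H\"older's inequality, $\|Z_t\|_p\to\infty$ as $t\uparrow1$ for every $p$.

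\medskip
(b) By BDG, condition (C5) with $\theta=1$ forces $Z_t$ to converge in $L_p$ as $t\uparrow1$. In view of Theorem \ref{thm:main}, it suffices to find a $g$ for which $Z$ is bounded in $L_p$ but does not converge. For $p=1$ take $g=1_{[0,\infty)}$. Then $Z_t=\gamma_{1-t}(W_t)\to0$ a.s., while $\E Z_t=\gamma_1(0)$.

For $p<1$ let $\phi(x):=\operatorname{sign}(\sin x)$, $\eps_k:=2^{-k^2}$ and $g(x):=\sum_{k\ge1}\eps_k\phi(x/\eps_k)$. With $\rho=\sqrt{1-t}$ one has $Z_t=\sum_k\psi_{\rho/\eps_k}(W_t/\eps_k)$, where
\[ \psi_\tau(x):=(\gamma_{\tau^2}*\phi)'(x)=2\sum_{j\in\mathbb Z}(-1)^j\gamma_{\tau^2}(x-j\pi)=\frac4\pi\sum_{n\ge1\text{ odd}}e^{-n^2\tau^2/2}\cos(nx). \]
The two series show that $e(\tau):=\int_0^{2\pi}|\psi_\tau|^p\le C\min\{\tau^{1-p},\tau^{-1}\}$. For $t\ge\frac12$ the density of $W_t/\eps_k$ modulo $2\pi$ is bounded above and below, uniformly in $k$ and $t$. Hence $\E|Z_t|^p\le C\sum_ke(\rho/\eps_k)$. This sum is bounded, and it tends to $0$ along $\rho=\sqrt{\eps_k\eps_{k+1}}$. Along $\rho=\eps_k$, however,
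\[ \E|Z_t|^p\ge c\,e(1)-C\sum_{j\ne k}e(\eps_k/\eps_j)\to c\,e(1)>0. \]

\medskip
(c) Let $\mathcal B$ be the vector space of all bounded Borel functions $\phi$ such that $\E_t\phi(W_1)$ satisfies (S). Condition (C4) means that $g\in\mathcal B$. Since $e^{Y_t}=\E_te^{g(W_1)}$ and $Y$ is bounded, (C3) means that $e^g\in\mathcal B$. We construct a $\phi\in\mathcal B$ with $|\phi|\le\frac12$ such that $H(\phi)\notin\mathcal B$ whenever $H$ is continuous on $[-\frac12,\frac12]$, $H(0)=0$ and $H>0$ elsewhere. Taking $H(y)=e^y-1-y$ and $H(y)=y-\log(1+y)$, we see that $g=\phi$ and $g=\log(1+\phi)$ are the required examples.

\emph{Construction.} Fix an integer $D\ge1$ with $(d+D)p\ge d$. Choose $\psi\ne0$ with $|\psi|\le\frac12$ that vanishes outside $[0,1)^d$, is constant on the cubes of a finite grid, and is orthogonal to the polynomials of degree less than $D$. Such a $\psi$ exists if the grid is fine enough. Put $\eps_j:=2^{-j}$ and $n_j:=\lceil\eps_j^{\theta p-d}\rceil$, and note that $\theta p<1$.

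For each $i\ge1$ we choose $k_i\ge1$ and set $\ell_i:=2^{-k_i}$ and $J_i:=\{k_i+1,\dots,k_i+i\}$. We take $k_i$ so large that the $J_i$ are disjoint and increasing and that
\[ \ell_i^d\sum_{j\in J_i}n_j\le2i\,2^{id}\ell_i^{\theta p}\le2^{-i}. \]
Then we can select pairwise disjoint dyadic cubes in $[0,1)^d$, namely $n_j$ cubes of side $\ell_i$ for each $i$ and each $j\in J_i$. Into each of these $n_j$ cubes we place one translate of $\psi(\cdot/\eps_j)$. Let $\phi$ be the sum of all these translates.

\emph{Upper bound.} Let $e(\tau):=\int_{\R^d}|\tau\nabla\gamma_{\tau^2}*\psi|^pdx$. For $\tau\le1$ the integrand is at most $Ce^{-c\,{\rm dist}(x,\Xi)^2/\tau^2}$, where $\Xi$ is the union of the faces of the grid. So $e(\tau)\le C\tau$. For $\tau\ge1$, Taylor's formula and the vanishing moments give $|\tau\nabla\gamma_{\tau^2}*\psi(x)|\le C\tau^{-d-D}e^{-c|x|^2/\tau^2}$. So $e(\tau)\le C$. Since $p<1$ and $0<\theta p<1$,
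\[ \int_{\R^d}|\rho\nabla\gamma_{\rho^2}*\phi|^pdx\le\sum_{j\ge1}n_j\eps_j^d\,e(\rho/\eps_j)\le C\sum_{j\ge1}\eps_j^{\theta p}\min\{\rho/\eps_j,1\}\le C\rho^{\theta p}. \]
The density of $W_t$ is bounded for $t\ge\frac12$, so this is (C2) for the martingale $\E_t\phi(W_1)$. Thus $\phi\in\mathcal B$.

\emph{Lower bound.} Let $\chi:=H(\phi)\ge0$ and $s:=1-\ell_i^2$. Let $\Delta$ be one of the selected cubes that belong to $j\in J_i$. Then $\gamma_{\ell_i^2}*\chi\ge c(\eps_j/\ell_i)^d$ on $\Delta$, and $\chi$ vanishes on at least half of $\Delta$. The events $\{W_s\in\Delta,\ \chi(W_1)=0\}$ are disjoint and have probability at least $c\ell_i^d$. Therefore
\begin{align*}
\E|\chi(W_1)-\E_s\chi(W_1)|^p&\ge c\sum_{j\in J_i}n_j\ell_i^d(\eps_j/\ell_i)^{dp}\\
&\ge c\,\ell_i^{\theta p}\sum_{j\in J_i}(\ell_i/\eps_j)^{d-p(d+\theta)}\ge c\,i\,(1-s)^{\theta p/2}.
\end{align*}
As $i$ is arbitrary, $\chi\notin\mathcal B$.

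\medskip
(d) Let $w(x):=(1+|x|)^{-1-\theta}$ and $g(x):=e^{x^2/2}w(x)$, so that $\xi\in L_1$. For $0<t<1$,
\[ v(x):=\gamma_t(x)F(t,x)=\frac1{\sqrt{2\pi}}\int_\R\gamma_{t(1-t)}(x-ty)\,w(y)\,dy, \]
and $\gamma_t\,\partial_xF=v'+xv/t$. Since $v'$ is integrable and $xv$ is not, $\|Z_t\|_1=\infty$.

To check (C4), let $a:=(1-s)^{-1/2}$ and $g_a(x):=g(|x|\wedge a)$. As $g$ increases on $[1,\infty)$, we have $\E|g-g_a|(W_1)\le Ca^{-\theta}$. Also $\E|g_a'(W_1)|\le Ca^{1-\theta}$. Let $N,N'$ be independent standard normal variables, and let $\alpha:=\arccos s\le C/a$. The usual Gaussian rotation argument gives
\[ \|g_a(W_1)-\E_sg_a(W_1)\|_1\le\|g_a(N)-g_a(N\cos\alpha+N'\sin\alpha)\|_1\le\alpha\,\E|g_a'(N)|\,\E|N'|. \]
Altogether, $\|\xi-\E_s\xi\|_1\le Ca^{-\theta}=C(1-s)^{\theta/2}$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:gen}}

Let $\phi(x):=\sum_{k\ge1}k^{-2}\cos(2^kx)$ and $\xi:=\phi(W_1)\sin(W_2-W_1)$. For the zero generator, $Y_1=0$ and $\|\xi-\E_s\xi\|_p\le C\sqrt{2-s}$ for $s\in[1,2)$. So $(\xi,0)\in B^{(1,1)}_{p,\infty}(W)$. For $f=z$, Girsanov's theorem gives $Y_1=e^{-1/2}\sin(1)\,\phi(W_1)$. Let $s:=1-2^{-k}$ and $E_k:=\phi(W_1)-\E_s\phi(W_1)$. We have $\E[\phi(W_1)\cos(2^kW_1)]\ge\frac12k^{-2}$ and $|\E_s\cos(2^kW_1)|\le e^{-2^{k-1}}$. Hence, for large $k$,
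\[ \|E_k\|_1\ge\E[E_k\cos(2^kW_1)]\ge\tfrac14k^{-2}. \]
The $E_k$ are uniformly bounded, so $\|E_k\|_p\ge ck^{-2/\bar p}$. This is not $O(2^{-k\theta/2})$ for any $\theta>0$.\hfill$\Box$

\section{Perspectives}

We have kept the boundedness and the ellipticity assumed in \cite{GGG}, and in the quadratic case we treat only bounded terminal conditions. Drifts of linear growth and hypoelliptic diffusions would require a substitute for \eqref{eq:doubling}. Proposition \ref{prop:gen} also suggests a new question, which we do not answer here: which terminal conditions belong to $B^\Theta_{p,\infty}(X)$ for every Lipschitz generator?

\appendix
\section{Two lemmas about transition densities}

For the heat equation, inequalities of the following type come from Hamilton's gradient estimate \cite{Ha}. Part (i) of Lemma \ref{lem:harnack} is a local form of Wang's Harnack inequality \cite{Wa}. The proofs below use only (F1).

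\begin{lemma}\label{lem:hamilton}
There are $\delta\in(0,1)$ and $C$, depending only on $d$ and $\kappa$, with the following property. Let $\Pi$ be a kernel that obeys the two bounds in {\rm(F1)}, and let $v:[0,\tau]\times\R^d\to(0,M]$ satisfy $v(t,x)=\int\Pi(t,x;s,y)v(s,y)dy$ for $t<s$. If $\eps>0$ and $n\ge0$ satisfy $3^n\eps\le\tau$, then
\[ v(t,x)\le C\,v(t',x')^{1-\delta^n}M^{\delta^n}\qquad\text{for }t,t'\in[0,\eps/2],\quad|x-x'|\le\sqrt\eps. \]
\end{lemma}

\begin{proof}
We may assume that $M=1$ and $x'=0$. Put $J_a(s):=\int\gamma_{as}(y)v(s,y)dy\le1$. For $s\in[\eps,\tau]$, $t\le\eps/2$ and $|x|\le\sqrt\eps$, the Gaussian bounds imply
\[ c\,\gamma_{s/(4\kappa)}(y)\le\Pi(t,x;s,y)\le C\gamma_{2\kappa s}(y). \]
Hence $v(t,x)\le CJ_{2\kappa}(\eps)$, and $J_{1/(4\kappa)}(s)\le Cv(t',0)$ for all $s\in[\eps,\tau]$. Define $\delta\in(0,1)$ by $\frac1{2\kappa}=4\kappa(1-\delta)+\frac\delta{4\kappa}$. Then $\gamma_{2\kappa s}$ is a fixed multiple of $\gamma_{s/(4\kappa)}^{1-\delta}\gamma_{4\kappa s}^\delta$, and H\"older's inequality gives $J_{2\kappa}(s)\le CJ_{1/(4\kappa)}(s)^{1-\delta}J_{4\kappa}(s)^\delta$. If $3s\le\tau$, the upper bound for $\Pi(s,\cdot\,;3s,\cdot)$ shows that
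\[ J_{4\kappa}(s)\le\kappa\int(\gamma_{4\kappa s}*\gamma_{2\kappa s})(y)\,v(3s,y)\,dy=\kappa J_{2\kappa}(3s). \]
Thus $J_{2\kappa}(s)\le Cv(t',0)^{1-\delta}J_{2\kappa}(3s)^\delta$ for $\eps\le s\le\tau/3$. Iterating $n$ times gives $J_{2\kappa}(\eps)\le C^{1/(1-\delta)}v(t',0)^{1-\delta^n}$.
\end{proof}

\begin{lemma}\label{lem:harnack}
\begin{enumerate}[{\rm(i)}]
\item For every $\nu>1$ there are $\lambda\in(0,\frac12]$ and $C$ such that
\[ \E\phi(X_R^{s,y})\le C\|\phi(X_R^{t,x})\|_\nu \]
for all Borel functions $\phi\ge0$, all $t<R$, $x\in\R^d$ and $(s,y)\in Q_{\lambda\sqrt{R-t}}(t,x)$.
\item Inequality \eqref{eq:doubling} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu'$ be the conjugate exponent, choose $n$ with $\delta^n\nu'\le\frac12$, and put $\lambda^2:=3^{-n}/4$. For fixed $z$ we apply Lemma \ref{lem:hamilton} to $v(a,w):=\Gamma(t+a,w;R,z)$ with $\tau=(R-t)/2$, $\eps=3^{-n}\tau$ and $M=C\tau^{-d/2}$. Writing $\Gamma_0(z):=\Gamma(t,x;R,z)\le M$, we get $\Gamma(s,y;R,z)\le C\Gamma_0(z)(M/\Gamma_0(z))^{\delta^n}$. H\"older's inequality for the measure $\Gamma_0(z)dz$ gives the claim, because
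\[ \int\Gamma_0\,(M/\Gamma_0)^{\delta^n\nu'}dz\le\int(M\Gamma_0)^{1/2}dz\le C. \]

(ii) We apply Lemma \ref{lem:hamilton} to $v(a,y):=\mu_{R-a}(y)$ and $\Pi(a,y;a',w):=\Gamma(R-a',w;R-a,y)$, with $\tau=\rho_0^2/2$, $\eps=8\rho_k^2$, $n=k-2$ and $M=C\rho_0^{-d}$. For $s,t\in[t_{k-1},R]$ and $|y-z|\le\rho_k$ this gives $\mu_s(y)\le C\mu_t(z)(M/\mu_t(z))^{\delta^{k-2}}$. If $z\in B_k$, then (F1) implies
\[ \log(M/\mu_t(z))\le C(1+|z-X_r|^2)\le C\delta^{-k}, \]
so that $\mu_s(y)\le C\mu_t(z)$. For arbitrary $y,z\in B_k$ we chain this inequality along the segment from $y$ to $z$.
\end{proof}

\section{The PDE representation}\label{app:rep}

Interior gradient bounds for quadratic equations are classical \cite{LSU}. We include a proof of the version we need. Its first part is Nash's oscillation argument, as in \cite{FSk}.

\begin{lemma}\label{lem:grad}
Let $u$ be locally in $W^{1,2}_m$ on $(r,R)\times\R^d$, with $|u|\le M$ and $|\cL u|\le M(1+|\nabla u|^2)$. If $\Lambda:=\sup\sqrt{R-t}\,|\nabla u(t,x)|$ is finite, then $\Lambda\le C(d,K,T,M)$.
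\end{lemma}

\begin{proof}
(a) With $\alpha:=2KM$ one has $\cL e^{\pm\alpha u}\ge-C$. Fix $(t,x)$ and write $Q_\rho=Q_\rho(t,x)$. Let $\ell\ge4$, $\ell^2\rho^2\le(R-t)/2$ and $s:=t+2\rho^2$. Let $u^+$ and $u^-$ be the maximum and the minimum of $u$ on $Q_{\ell\rho}$. Replacing $u$ by $-u$ if necessary, we may assume that $u(s,\cdot)\le(u^++u^-)/2$ on at least half of $B(x,\rho)$. For $(t',x')\in Q_\rho$, the variable $X_s^{t',x'}$ lies in this half with probability at least $c$. It lies outside $B(x,\ell\rho)$ with probability at most $C\ell^{-2}$. By It\^o's formula,
\[ e^{\alpha u(t',x')}\le\E e^{\alpha u(s,X_s^{t',x'})}+C\rho^2\le e^{\alpha u^+}-c(u^+-u^-)+C\ell^{-2}. \]
Therefore $\osc_{Q_\rho}u\le(1-c)\osc_{Q_{\ell\rho}}u+C\ell^{-2}$, with $c\in(0,1)$ and $C$ independent of $\ell$. We iterate this and then take $\ell$ large. The result is a function $\varphi$, depending only on $(d,K,T,M)$, such that $\varphi(0+)=0$ and $\osc_{Q_{a\sqrt{R-t}}(t,x)}u\le\varphi(a)$ for $0<a\le\frac12$.

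(b) Assume that $\Lambda\ge1$, and choose $(t,x)$ with $\sqrt{R-t}\,|\nabla u(t,x)|\ge\Lambda/2$. Let $0<\eps\le\frac12$ and $\rho:=\eps\sqrt{R-t}/\Lambda$. On $Q_\rho(t,x)$ we have $\rho^2|\cL u|\le M(T+2)\eps^2$. So (F2), applied to $u-u(t,x)$, gives
\[ \eps/2\le\rho|\nabla u(t,x)|\le C_1\big(\varphi(\eps/\Lambda)+\eps^2\big). \]
Fixing $\eps\le1/(4C_1)$ we get $\varphi(\eps/\Lambda)\ge\eps/(4C_1)$, which bounds $\Lambda$.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:rep}.}
(a) \emph{The function $h$.} For $t\ge R$ let $\mathcal G_t$ be the augmentation of $\sigma(\eta,X_R,W_s-W_R:s\in[R,t])$. On $[R,T]$ the process $X$ is adapted to $(\mathcal G_t)$, and $\xi$ is $\mathcal G_T$-measurable. Martingale representation with respect to $W-W_R$ holds in this filtration. Under \Alip\ the BSDE on $[R,T]$ therefore has a $(\mathcal G_t)$-adapted solution, which equals $(Y,Z)$ by uniqueness. So $Y_R$ is $\mathcal G_R$-measurable. Under \Aquad\ the same follows by approximation from (F5).

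(b) \emph{The function $u$ under \Alip.} Fix $1<q_0<q_1<q$, and take $\lambda$ from Lemma \ref{lem:harnack}(i) with $\nu=q_1/q_0$. Choose finite sums $h_n=\sum_i1_{E_{n,i}}(\eta)\phi_{n,i}(x)$, with Borel sets $E_{n,i}$ and $\phi_{n,i}\in C_c^\infty(\R^d)$, such that $\sum_n\E|(h_n-h)(\eta;X_R)|^q<\infty$. Put $f_n:=f-1_{\{|x|>n\}}f(t,x,0,0)$. By the linear theory \cite[Section IV.9]{LSU} and the contraction principle, the problem
\[ \cL u_n+f_n(t,x,u_n,\nabla u_n\sigma)=0,\qquad u_n(R,\cdot)=h_n, \]
has a solution in $W^{1,2}_m([r,R]\times\R^d)$. It is measurable in $\eta$, since $h_n(\eta;\cdot)$ takes only finitely many values. By (F3), the pair $(u_n,\nabla u_n\sigma)$ evaluated along any $X^{s,y}$ solves the BSDE with data $(h_n(X^{s,y}_R),f_n)$.

For almost every $\eta$ we have $\|(h_n-h)(X_R^{t,x})\|_q\to0$ at $(t,x)=(r,X_r)$. Since $\Gamma>0$, this also holds for a.e.\ $(t,x)\in(r,R)\times\R^d$. By Lemma \ref{lem:harnack}(i), $\|(h_n-h)(X_R^{s,y})\|_{q_0}\to0$ locally uniformly on $U$. So (F4), with exponent $q_0$, shows that $u_n$ converges locally uniformly on $U$ to a function $u$. The differences $w=u_n-u_{n'}$ satisfy $|\cL w|\le C(|w|+|\nabla w|)$ for $|x|\le n\wedge n'$. By (F2) the convergence takes place locally in $W^{1,2}_m$. Hence $u$ solves the PDE, and by (F4) it represents $(Y,Z)$.

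Next we compare $u_n$, by (F4), with the constant solution $(a,0)$ for the zero generator. In the limit this gives
\[ |u(s,y)-a|\le C\|h(X_R^{s,y})-a\|_{q_0}+C(R-s)(1+|y|+|a|). \]
Lemma \ref{lem:harnack}(i) with $\phi=|h-a|^{q_0}$ turns this into (iii).

(c) \emph{The function $u$ under \Aquad.} Let $u^n$ be the function from (b) for the data $(Y_R,f^n)$ on $[r,R]$, with $f^n$ as in (F5) and one fixed choice of $q_0,q_1,q$. By (F5), continuity and $\Gamma>0$, there is an $M$ independent of $n$ with $|u^n|\le M$ and $|\cL u^n|\le M(1+|\nabla u^n|^2)$. As $f^n$ is Lipschitz, we also have $|\cL u^n|\le C_n(1+|\nabla u^n|)$. So $\sqrt{R-t}\,|\nabla u^n|$ is bounded by (F2), and Lemma \ref{lem:grad} makes this bound independent of $n$.

Consequently, on each compact part of $U$ the truncation is inactive for large $n$. There the differences $w=u^n-u^{n'}$ satisfy $|\cL w|\le C'(|w|+|\nabla w|)$, with $C'$ depending on the compact set. By (F5), $\Gamma>0$ and boundedness, a subsequence of $(u^n)$ converges a.s.\ locally in $L_1$. By (F2) it converges locally in $W^{1,2}_m$. The limit $u$ solves the PDE, represents $(Y,Z)$ and satisfies (iv).

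(d) \emph{The gradient.} Let $u_\eps$ be the translate of $u$ by $\eps$ in a coordinate direction, and let $w:=(u_\eps-u)/\eps$. The Lipschitz assumptions give, on each compact cylinder in $U$ and for small $\eps$,
\[ |\cL w|\le C'\big(1+|w|+|\nabla w|+|\nabla u_\eps|+|D^2u_\eps|\big). \]
By (F2) the difference quotients $w$ are locally bounded in $W^{1,2}_m$. So $\nabla u$ is locally in $W^{1,2}_m$, and we may differentiate the equation:
\[ \cL\partial_iu=-\tfrac12\langle\partial_iA,D^2u\rangle-\langle\partial_ib,\nabla u\rangle-\partial_i\big[f(t,x,u,\nabla u\,\sigma)\big]. \]
The last term is at most $C(1+|\nabla u|+|D^2u|)$ under \Alip, and at most $C(1+|\nabla u|)(1+|\nabla u|+|D^2u|)$ under \Aquad. Together with the growth of $f$ and with (iv), this proves (ii).\hfill$\Box$

\end{document}
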